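\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Short witnesses to non-primality]{Short witnesses to non-primality in polynomial rings over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset k[x_1,\ldots,x_n]$ be a non-prime ideal generated in degree at most $d$. Simmons and Towsner found $f,g\notin I$ with $fg\in I$ whose degrees are bounded by a polynomial in $d$ of degree $2^{O(n^2)}$. We show that one can take $\deg f\leq nd$, which is optimal up to a constant factor, and $\deg g\leq(2nd)^{5\varphi^n}$, where $\varphi=1.618\ldots$ is the golden ratio. If $I$ is homogeneous, one can take $\deg g\leq(2nd)^{3n\beta^n}$ with $\beta=(1+\sqrt3)/2<\sqrt2$. This is asymptotically below the known \emph{lower} bounds for Gr\"obner bases. We also show that degree $nd$ suffices to detect maximal ideals.
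\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $I$ be a proper ideal of $S=k[x_1,\ldots,x_n]$ with generators of total degree at most $d$. A \emph{counterexample to primality} is a pair $f,g\notin I$ with $fg\in I$. The ideal is \emph{prime up to $b$} if no counterexample has both degrees at most $b$. How large must $b=b(n,d)$ be for this to force $I$ to be prime? The existence of a bound goes back to van den Dries and Schmidt \cite{vdDS}, and Schmidt-G\"ottsch \cite{SG} showed that it can be taken polynomial in $d$. Simmons and Towsner \cite{ST}, whose terminology we use, obtained the explicit value
\[
\max\left\{(2d)^{2^{3n^2+2n}},\ (2nd)^{n(n+1)^22^{4n+6}}\right\}.
\]

The question is closely tied to degree bounds for syzygies, which begin with Hermann \cite{Her}. A homogeneous ideal in $n\geq3$ variables has Castelnuovo--Mumford regularity at most $d^{2^{n-2}}$. This form of the bound is due to Chardin, Fall and Nagel \cite{CFN} and to Caviglia and De Stefani \cite{CDS}, refining work of Galligo, Giusti, and Caviglia and Sbarra \cite{CS}. The general bounds for Gr\"obner bases \cite{Dube} and for radicals \cite{Liang} also have exponents that double with each further variable or dimension. Thus an exponent of about $2^n$ is what one can expect from feeding the published estimates into a primality test.

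In the other direction, Mayr and Meyer \cite{MM} showed that doubly exponential degrees occur. Yap \cite{Yap} gave ideals whose Gr\"obner bases have degree $d^{2^{(1/2-o(1))n}}$, and Chistov \cite{Chi} showed that a minimal prime of $I$ may need generators of doubly exponential degree. The computational complexity of testing primality for radical and Cohen--Macaulay ideals is studied by Garg, Oliveira and Saxena \cite{GOS}.

Put
\[
\varphi=\frac{1+\sqrt5}{2}=1.618\ldots,\qquad \beta=\frac{1+\sqrt3}{2}=1.366\ldots.
\]
The cases $n=1$ and $d=1$ are elementary and are treated in \cite{ST}. For the others we prove the following.

\begin{theorem}\label{thm:main}
Let $n,d\geq2$, let $k$ be any field, and let $I\subset k[x_1,\ldots,x_n]$ be a proper ideal generated in degree at most $d$. Suppose that $I$ is not prime.
\begin{enumerate}
\item There is a counterexample to primality with
\[
\deg f\leq nd,\qquad \deg g\leq(2nd)^{5\varphi^n}.
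\]
\item If $I$ is homogeneous, there is one with
\[
\deg f\leq nd,\qquad \deg g\leq(2nd)^{3n\beta^n}.
\]
\item If $I$ is radical, there is one with $\deg f,\deg g\leq n(d-1)$.
\end{enumerate}
In particular, $b(n,d)=(2nd)^{5\varphi^n}$ suffices for all ideals, and $(2nd)^{3n\beta^n}$ suffices for homogeneous ideals.
\end{theorem}

The linear bounds have the optimal order in both $n$ and $d$. For even $d$, Example \ref{ex:lower} gives a non-prime radical ideal whose zero divisors all have degree at least $nd/4$. Since $\beta<\sqrt2$, Yap's examples show that part (2) cannot be obtained from any general degree bound for Gr\"obner bases. We also replace the bound $(2d)^{n\cdot n!\,2^{n(n-1)}}$ of \cite{ST} for detecting maximal ideals by $nd$, which again has the optimal order (Theorem \ref{thm:max}).

We have not determined the optimal bound for the larger factor $g$. We prove no lower bound for it beyond the linear one, and we do not know whether $\varphi$ can be replaced by $\beta$ for all inhomogeneous ideals (see Remark \ref{rem:infinity}).

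\section{Outline of the argument}

The two factors are found by different methods. Fix a minimal prime $P$ of $I$.

\begin{itemize}
\item If $I$ is reduced at $P$, the trace of a Bezoutian gives $f\notin P$ of small degree with $fP\subseteq I$. If it is not reduced, either a Jacobian minor or a Frobenius root gives $f\in P\setminus I$ of small degree. In both cases $f$ is a zero divisor modulo $I$.

\item A partner $g$ for $f$ is a coordinate of a syzygy, so we bound regularity. Induction on hyperplane sections reduces this to bounding the top degree of $T=H^0_\m(S/\fa)$ for a homogeneous ideal $\fa$. We show that a functional on the top degree of $T$ generates a module whose Hilbert function grows at least linearly over a long range. An antichain count bounds the same Hilbert function by data from \emph{two} hyperplane sections down. This gives the base $\varphi$.

\item For homogeneous $I$ we need only the \emph{first} syzygy that is not accounted for by $I$. So we may work with a complex that is almost exact one step further. The growth above is then quadratic, and the base drops to $\beta$.
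\end{itemize}

\section{Preliminary definitions and results}

We write $\m=(x_1,\ldots,x_n)$, $\ell$ for length, and $N_t$ for the degree $t$ part of a graded module $N$.

\begin{lemma}\label{lem:field}
To find a counterexample to primality with prescribed degree bounds, we may assume that $k$ is infinite and finitely generated over its prime field.
\end{lemma}

\begin{proof}
The generators of $I$ and some counterexample are defined over a finitely generated subfield. Ideal membership is unaffected by field extension, so we may pass to that subfield. If it is finite, adjoin an indeterminate $t$. After clearing denominators, a counterexample over $k(t)$ gives two nonzero elements of $(S/I)[t]$ with product zero. Their leading coefficients give a counterexample over $k$, of no larger degrees.
\end{proof}

In the rest of this section $k$ is infinite.

\subsection{Regularity and hyperplane sections}

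\begin{definition}
A \emph{$B$-complex} is a graded complex $F\colon F_2\to F_1\to S$ in which $F_1,F_2$ are finitely generated free modules with generators in degrees between $1$ and $B$. Write $M(F)=H_0(F)$ and $H(F)=H_1(F)$. Every $B$-complex is called \emph{$1$-admissible}. It is \emph{$2$-admissible} if $H(F)$ has Krull dimension at most $1$.
\end{definition}

A linear form $x$ is \emph{filter-regular} on $M$ if $0:_Mx$ has finite length. A general linear form has this property.

\begin{lemma}\label{lem:section}
Let $F$ be a $B$-complex, $M=M(F)$ and $T=H^0_\m(M)$. Let $x$ be a nonzero linear form.
\begin{enumerate}
\item If $x$ is filter-regular on $M$, then $T/xT$ embeds in $H^0_\m(M/xM)$, and $\reg(M/T)\leq\reg(M/xM)$.
\item $H(F)/xH(F)$ embeds in $H(F/xF)$ with cokernel $(0:_Mx)(-1)$. In particular, reduction modulo a filter-regular form preserves $s$-admissibility for $s=1,2$.
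\item $\ker(F_1\to S)$ is generated in degrees at most $\max\{B,\reg M+2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $x$ is regular on $\overline M=M/T$. Hence $\reg\overline M=\reg(\overline M/x\overline M)$, and
\[
0\to T/xT\to M/xM\to\overline M/x\overline M\to0
\]
is exact with first term of finite length. Part (2) is the long exact homology sequence. Part (3) follows by comparing $F_1\to S$ with a minimal free resolution of $M$.
\end{proof}

We quote two facts. The first builds on an argument of Gruson, Lazarsfeld and Peskine \cite{GLP}.

\begin{theorem}[{\cite[Lemma 2.2 and Example 3.6]{CFN}}]\label{thm:CFN}\hfill
\begin{enumerate}
\item Let $C$ be a complex of finitely generated graded $S$-modules with $C_j=0$ for $j<0$ and $\dim H_j(C)\leq j$ for $j>0$. If $H^j_\m(C_j)_t=0$ for all $j$ and all $t>t_0$, then $H^0_\m(H_0(C))_t=0$ for $t>t_0$.
\item If $n\leq3$, a proper homogeneous ideal $\fa$ generated in degree at most $B$ satisfies $\reg(S/\fa)\leq n(B-1)$.
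\end{enumerate}
\end{theorem}

The next lemma is where the extra step of exactness is used.

\begin{lemma}\label{lem:vanish}
Let $s\in\{1,2\}$ and $n\geq s$. Let $F$ be an $s$-admissible $B$-complex, with $M=M(F)$ and $T=H^0_\m(M)$. Suppose that $R\geq B$ and $\reg(M/T)+1\leq R$. Let $J$ be a homogeneous ideal generated in degree at most $e$, where $e\geq1$, with $\dim S/J\leq s$. Then
\[
(T/JT)_t=0\quad\text{for }t>R+(n-s)(e-1).
\]
\end{lemma}

\begin{proof}
Write $M=S/\fa$ and $T=\fa'/\fa$, and let $G$ be the minimal free resolution of $\fa'$. Then $G_j$ is generated in degrees at most $R+j$. Lift the inclusion $\fa\subseteq\fa'$ to maps $F_1\to G_0$ and $F_2\to G_1$. The mapping cone begins
\[
L\colon\quad G_2\oplus F_2\longrightarrow G_1\oplus F_1\longrightarrow G_0,
\]
and it has $H_0(L)=T$ and $H_1(L)\cong H(F)$.

Choose a regular sequence of $n-s$ forms of degree $e$ in $J$, and let $A$ be the quotient of $S$ by this sequence. Then $A$ is Cohen--Macaulay of dimension $s$, and $H^s_\m(A)$ vanishes in degrees above $(n-s)e-n$. Let $C$ be the complex $L_s\otimes A\to\cdots\to L_0\otimes A$. Certainly $\dim H_s(C)\leq s$. Away from $\m$ the map $L_1\to L_0$ is locally a split surjection. So for $s=2$ the module $H_1(C)$ agrees there with $H(F)\otimes A$, and it has dimension at most $1$.

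Theorem \ref{thm:CFN}(1) now shows that the finite length module $H_0(C)=T\otimes A$ vanishes in degrees above
\[
R+s+(n-s)e-n=R+(n-s)(e-1).
\]
It surjects onto $T/JT$.
\end{proof}

\subsection{Generators of submodules}

Fix an ideal $Q=(q_1,\ldots,q_m)$ generated by forms of degree $e\geq1$. For a graded module $T$ of finite length, put
\[
w(T)=\max\{\ell(U/QU): U\subseteq T\text{ a graded submodule}\}.
\]
For $Q=\m$ this is the graded version of Watanabe's Dilworth number \cite{Wat}. Clearly $w(T)\leq\ell(T)$. By right exactness of $-\otimes S/Q$, an exact sequence $0\to T'\to T\to T''\to0$ gives
\begin{equation}\label{eq:w}
\max\{w(T'),w(T'')\}\leq w(T)\leq w(T')+w(T'').
\end{equation}
The following estimate is in the spirit of Green's restriction theorem for modules \cite{Gre}. We prove it by counting chains.

\begin{lemma}\label{lem:width}
Suppose $T$ is concentrated in degrees between $0$ and $R$, where $R\geq1$, and that $\dim_kT_t\leq h$ for all $t$. Let $\tau$ be an integer such that $(T/QT)_t=0$ for $t>\tau$. Then
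\[
w(T_{>\tau-e})\leq eh\bigl(1+m^2(1+\ln R)\bigr).
\]
\end{lemma}

\begin{proof}
Let variables $y_1,\ldots,y_m$ of degree $1$ act as $q_1,\ldots,q_m$. Over $k[y]$, the module $T_{>\tau-e}$ is the direct sum of the $e$ modules $N=\bigoplus_{u\geq0}T_{a+ue}$ with $\tau-e<a\leq\tau$. Each of its graded submodules decomposes accordingly. Graded by $u$, each $N$ is generated in degree $0$, has Hilbert function at most $h$, and vanishes in degrees above $R$. It suffices to show that $\ell(U/(y)U)\leq h(1+m^2(1+\ln R))$ for every graded submodule $U\subseteq N$.

Write $N=G/K$ with $G$ free on generators of degree $0$, and write $U=V/K$. Fix a monomial order on $G$, and call a monomial \emph{standard} if it is not in $\ini K$. We have $\ini((y)V+K)\supseteq(y)\ini V+\ini K$. So $\ell(U/(y)U)$ is at most the size of the set $\mathcal A$ of standard monomials that are minimal generators of $\ini V$. No member of $\mathcal A$ divides another, and at most $h$ members have degree $0$.

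Give each standard monomial of degree $u\geq1$ the weight $1/u$. The total weight is at most $h(1+\ln R)$. For $\mu\in\mathcal A$ of degree $u\geq1$, choose $j$ such that the exponent $\alpha$ of $y_j$ in $\mu$ is at least $u/m$. The chain $\{\mu/y_j^v:0\leq v<\alpha\}$ consists of standard monomials and has weight at least $\alpha/u\geq1/m$. Two chains with the same $j$ are disjoint, since otherwise one of their top monomials would divide the other. Thus each $j$ is chosen at most $mh(1+\ln R)$ times.
\end{proof}

\subsection{Growth of cyclic modules}

\begin{lemma}\label{lem:growth}
Let $s,\sigma\geq1$ be integers, and let $n\geq s+2$. Let $\xi\neq0$ be a homogeneous element of a graded $S$-module. Assume the following:
\begin{quote}
if $g$ is a form of degree at most $\sigma$ with $g\xi\neq0$, then $g\xi$ is not killed by any homogeneous ideal $J$ that is generated in degree at most $\sigma$ and has $\dim S/J\leq s$.
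\end{quote}
Then at least one of the following holds.
\begin{enumerate}
\item $\dim_kS_\sigma\xi\geq\sigma^{s+1}/(s+1)!$.
\item For some $e\geq1$, the element $\xi$ is killed by a regular sequence of $n-s-1$ forms of degree $e$, and $\dim_kS_\sigma\xi\geq e\sigma^s/(s+1)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fb$ be the annihilator of $\xi$, and let $\fb(j)$ be the ideal generated by its forms of degree at most $j$. Thus $\fb(0)=0$. If $\dim S/\fb(\sigma)\geq s+2$, a linear Noether normalization gives $\dim_k(S/\fb)_\sigma\geq\binom{\sigma+s+1}{s+1}$, and (1) holds.

Otherwise let $e\leq\sigma$ be least with $\dim S/\fb(e)\leq s+1$. Then $e\geq1$, and $\fb$ contains a regular sequence of $n-s-1$ forms of degree $e$. Let $W$ be the polynomial ring on $s+2$ general linear forms. Then $S/\fb(e)$ is finite over $W$, and $W\cap\fb(e-1)=0$. If $W\cap\fb$ contains no nonzero form of degree at most $\sigma$, then (1) holds again.

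Suppose it contains such forms, and let $g$ be their greatest common divisor in $W$. Their quotients by $g$ generate either the unit ideal of $W$ or an ideal of height at least $2$. Together with $\fb(e)$, these quotients therefore generate an ideal $J$ with $\dim S/J\leq s$. This ideal kills $g\xi$, so $g\xi=0$ by hypothesis. Hence $\deg g\geq e$. Since $W_\sigma\cap\fb\subseteq gW$, we obtain
\begin{align*}
\dim_kS_\sigma\xi&\geq\dim_kW_\sigma-\dim_kW_{\sigma-e}
=\sum_{j=\sigma-e+1}^{\sigma}\binom{j+s}{s}\\
&\geq\frac{e}{\sigma+1}\binom{\sigma+s+1}{s+1}\geq\frac{e\sigma^s}{(s+1)!}.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}

Throughout this section, $I$ is a proper ideal of $S$ with a fixed set of generators of degree at most $d$.

\subsection{A zero divisor of linear degree}

Statements like the next lemma are known from the work of Chardin and Philippon \cite{CP}; see also \cite[Section 3]{CL}. The construction by Bezoutians is classical \cite{SS}. We give a proof that works over every field and for inhomogeneous equations.

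\begin{lemma}\label{lem:bezout}
Let $\fc=(z_1,\ldots,z_c)$, where $c\geq1$ and $\deg z_i\leq d$. Let $P$ be a minimal prime of $\fc$ of height $c$. There is $f\in S$ with
\[
\deg f\leq c(d-1),\qquad fP\subseteq\fc,\qquad f\notin\fc S_P.
\]
\end{lemma}

\begin{proof}
We may assume $k$ is algebraically closed. Indeed, take a solution for a minimal prime of $P\bar k[x_1,\ldots,x_n]$ and expand it in a $k$-basis of $\bar k$. One of the coordinates is a solution for $P$.

After a general linear change of coordinates, write the variables as $x=(x_1,\ldots,x_c)$ and $y$. Then $S/P$ is finite and generically separable over $k[y]$. Moreover, the homogeneous coordinate ring of the projective closure of $V(P)$ is finite over $k[x_0,y]$. Hence the trace $S/P\to k[y]$ does not raise degrees. Write
\[
z_i(x,y)-z_i(x',y)=\sum_{j=1}^ca_{ij}(x,x',y)(x_j-x_j'),\qquad\deg a_{ij}\leq d-1,
\]
and put $\Delta=\det(a_{ij})$. Let $f(x,y)$ be the trace of $\Delta$ with respect to $x'$. Then $\deg f\leq c(d-1)$. By Cramer's rule,
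\begin{equation}\label{eq:cramer}
(x_j-x_j')\Delta\in\bigl(z_i(x,y)-z_i(x',y):1\leq i\leq c\bigr).
\end{equation}
So for $u\in P$, the product $u(x,y)\Delta$ lies in the ideal generated by $\fc$ and $P(x',y)$. Taking traces gives $uf\in\fc$.

Let $K$ be an algebraic closure of $k(y)$, and let $\eta_1,\ldots,\eta_N\in K^c$ be the distinct zeros of $P$. By separability, $f=\sum_\nu\Delta(x,\eta_\nu,y)$. Let $\mathcal O\supseteq S_P$ be the local ring of $K[x]$ at $\eta_1$, which is an isolated zero of $\fc$. By \eqref{eq:cramer}, the terms with $\nu\neq1$ lie in $\fc\mathcal O$. The term with $\nu=1$ is the determinant of a matrix expressing the system of parameters $z$ in terms of the regular system of parameters $x-\eta_1$. By Wiebe's lemma \cite[Section 2.3]{BH}, such a determinant generates the nonzero socle of $\mathcal O/\fc\mathcal O$. Thus $f\notin\fc\mathcal O$.
\end{proof}

For a nonreduced component we use Zariski's mixed Jacobian matrix. In positive characteristic we combine it with Frobenius roots as in \cite{Fed,BMS}.

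\begin{lemma}\label{lem:nonreduced}
Let $k$ be finitely generated over its prime field. Let $P$ be a minimal prime of $I$, of height $c$, with $IS_P\neq PS_P$. Then $P\setminus I$ contains a polynomial of degree at most $cd$.
\end{lemma}

\begin{proof}
In characteristic $0$, let $\Gamma=\{x_1,\ldots,x_n\}$ and $\Omega=\Omega_{S/k}$. In characteristic $p$, let $\Gamma$ consist of the variables together with a finite $p$-basis of $k$, and let $\Omega=\Omega_{S/\mathbb F_p}$. In either case $\Omega$ is free on the differentials of $\Gamma$. The dual derivations $\partial_\gamma$ do not raise degrees.

Let $u$ range over the generators of $I$, and let $a$ be the rank modulo $P$ of the matrix $(\partial_\gamma u)$. Choose an $a\times a$ minor $\delta\notin P$. Let $z_1,\ldots,z_a$ be the generators that it uses, and let $\Gamma'$ be the set of elements of $\Gamma$ that it does not use. The $z_i$ are part of a regular system of parameters of $S_P$, so $(z)S_P$ is prime. Since $IS_P\neq PS_P$, we have
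\begin{equation}\label{eq:notz}
a<c\qquad\text{and}\qquad IS_P\neq(z)S_P.
\end{equation}

The minors of size $a+1$ lie in $P$ and have degree at most $cd$. So we may assume that they all lie in $I$. The differentials of $z_1,\ldots,z_a$ and of $\Gamma'$ form a basis of $\Omega_P$. For $\gamma\in\Gamma'$, let $D_\gamma$ be the corresponding member of the dual basis of derivations. Then $D_\gamma z_i=0$, and $\delta D_\gamma u$ is, up to sign, a minor of size $a+1$ or zero. Hence $IS_P$ is stable under every $D_\gamma$.

In characteristic $0$, the $D_\gamma$ generate all $k$-derivations of the regular local ring $S_P/(z)$. These include partial derivatives with respect to a regular system of parameters. By \eqref{eq:notz}, the image of $I$ in this ring is a nonzero proper ideal. Some partial derivative lowers the order of an element of least order in it, which contradicts stability.

Now let the characteristic be $p$. The set $\Gamma$ is a $p$-basis of $S_P$. So is $\{z_1,\ldots,z_a\}\cup\Gamma'$, because its differentials form a basis of $\Omega_P$. Expand each generator $u$ in the second $p$-basis, and discard the terms involving some $z_i$. This gives
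\[
u\equiv\sum_\mu u_\mu^p\,\mu\pmod{(z)},
\]
where $\mu$ runs over the monomials in $\Gamma'$ with exponents less than $p$. The right side lies in $IS_P$. Applying products of the $D_\gamma$, starting with the largest $\mu$, shows that every $u_\mu^p$ lies in $IS_P$.

Let $\fj$ be the ideal of $S_P$ generated by the $z_i$ and all the $u_\mu$. Then $\fj\subseteq PS_P$ and $IS_P\subseteq(z)+\fj^{[p]}$. If $\fj\subseteq IS_P$, Nakayama's lemma would give $IS_P=(z)S_P$, contrary to \eqref{eq:notz}. So $\fj\not\subseteq IS_P$.

It remains to find generators of $\fj$ of small degree. Put $v=(z_1\cdots z_a)^{p-1}u$. Then
\[
v\equiv\sum_\mu u_\mu^p\,(z_1\cdots z_a)^{p-1}\mu\pmod{(z)^{[p]}}.
\]
An element lies in a Frobenius power $\mathfrak i^{[p]}$ exactly when the $p$-th roots of its coefficients in a $p$-basis expansion lie in $\mathfrak i$. Therefore $\fj$ is the smallest ideal containing $(z)$ whose Frobenius power contains every $v$. We can compute this ideal with the $p$-basis $\Gamma$ instead. Write $v=\sum_\nu v_\nu^p\,\nu$, where $\nu$ runs over the monomials in $\Gamma$ with exponents less than $p$. Here $v_\nu\in S$ and
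\[
\deg v_\nu\leq\frac{((p-1)a+1)d}{p}\leq cd.
\]
The $z_i$ and the $v_\nu$ generate $\fj$, so some $v_\nu$ lies in $P\setminus I$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $n,d\geq1$ and let $k$ be any field. If $I$ is not prime, it has a counterexample to primality with $\deg f\leq nd$. If $I$ is also radical, both factors may be taken of degree at most $n(d-1)$.
\end{theorem}

\begin{proof}
For the first claim, apply Lemma \ref{lem:field}. Let $P$ be a minimal prime of $I$, of height $c\geq1$. If $IS_P\neq PS_P$, take $f$ from Lemma \ref{lem:nonreduced}. It is a zero divisor modulo $I$, because $P$ is an associated prime.

If $IS_P=PS_P$, choose $c$ of the generators of $I$ that generate $PS_P$. Lemma \ref{lem:bezout} gives $f\notin P$ with $fP\subseteq I$ and $\deg f\leq c(d-1)$. Any $g\in P\setminus I$ completes a counterexample.

If $I$ is radical, it has distinct minimal primes $P,P'$. The last construction, which works over every field, gives $f\notin P$ and $f'\notin P'$ with $fP\subseteq I$ and $f'P'\subseteq I$. Since $f'P'\subseteq P$ and $P'\not\subseteq P$, we have $f'\in P$. Thus $ff'\in I$.
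\end{proof}

\begin{example}\label{ex:lower}
Let $d$ be even and $k=\mathbb C(a_1,\ldots,a_{n-1},t)$. Put
\[
a_n=\frac{t^2}{a_1\cdots a_{n-1}},\qquad I=(x_1^d-a_1,\ldots,x_n^d-a_n),\qquad u=(x_1\cdots x_n)^{d/2}.
\]
Then $u^2\equiv t^2$ modulo $I$, so $S/I$ is the product of the two rings $S/(I,u\mp t)$. Embed $k$ in $\mathbb C(X_1,\ldots,X_n)$ by $a_i\mapsto X_i^d$ and $t\mapsto\pm(X_1\cdots X_n)^{d/2}$. Each embedding gives a field extension of degree $d^n/2$, onto which the corresponding ring surjects. Since $\dim_kS/I=d^n$, both rings are fields.

So $I$ is radical and not prime, and every nonzero nonunit $f$ of $S/I$ satisfies $uf=\pm tf$. The monomials $x^\alpha$ with all $\alpha_i<d$ form a basis of $S/I$. Multiplication by $u$ sends $x^\alpha$ to a nonzero multiple of $x^{\alpha'}$, where $|\alpha_i-\alpha_i'|=d/2$ for all $i$. If $x^\alpha$ occurs in $f$, then so does $x^{\alpha'}$, and $|\alpha|+|\alpha'|\geq nd/2$. Reduction to this basis does not raise degrees. Hence every polynomial representing $f$ has degree at least $nd/4$.
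\end{example}

\subsection{Bounds on regularity}

In this subsection and the next, $k$ is infinite. Put $\beta_1=\varphi$ and $\beta_2=\beta$, so that
\[
s\beta_s(\beta_s-1)=1\qquad(s=1,2).
\]

\begin{theorem}\label{thm:reg}
Let $s\in\{1,2\}$, $n\geq1$ and $B\geq\max\{8,2n\}$. Every $s$-admissible $B$-complex $F$ in $n$ variables satisfies
\[
\reg M(F)+1\leq R_n:=B^{3(\beta_s^n-1)}.
\]
\end{theorem}

\begin{proof}
We fix $s$ and $B$ and induct on $n$. Note that $R_i\geq B$ for all $i\geq1$. The cases $n\leq3$ follow from Theorem \ref{thm:CFN}(2), so let $n\geq4$. Put
\[
h_0=1,\qquad h_i=R_1\cdots R_i,\qquad\lambda=1+\ln R_{n-1}.
\]

\emph{Step 1: hyperplane sections.} Let $M=M(F)$. Choose coordinates such that $x_n,\ldots,x_1$ is a filter-regular sequence on $M$. Put $M^{(i)}=M/(x_{i+1},\ldots,x_n)M$ and $T^{(i)}=H^0_\m(M^{(i)})$, and write $T=T^{(n)}$. By Lemma \ref{lem:section}, the restricted complexes are $s$-admissible. By that lemma and induction,
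\begin{equation}\label{eq:sections}
T^{(i)}/x_iT^{(i)}\subseteq T^{(i-1)}\quad(i\geq1),\qquad
\reg(M^{(i)}/T^{(i)})+1\leq R_{i-1}\quad(i\geq2).
\end{equation}
In each degree, the dimension of a graded $k[x_i]$-module is at most its number of generators. For $1\leq i<n$, the module $T^{(i)}$ occupies at most $R_i$ degrees. Starting from $T^{(0)}=k$, we obtain
\begin{equation}\label{eq:lengths}
\dim_kT^{(i)}_t\leq h_{i-1}\quad(1\leq i\leq n),\qquad\ell(T^{(i)})\leq h_i\quad(i<n).
\end{equation}
These statements hold for every such choice of coordinates.

\emph{Step 2: a functional of large degree.} Suppose the theorem fails for $F$. By \eqref{eq:sections}, we have $T_z\neq0$ for some $z>R_n-1$. Let $\xi$ be a nonzero linear functional on $T_z$, viewed as an element of the graded dual of $T$. Put $\sigma=\lfloor R_n/2n\rfloor$. Since $3\beta_s^{n-1}(\beta_s-1)\geq2$, we have $R_n\geq B^2R_{n-1}\geq16nR_{n-1}$. Hence
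\[
\sigma\geq R_{n-1},\qquad\sigma\geq\frac{R_n}{4n},\qquad z-\sigma>n\sigma\geq R_{n-1}+(n-s)(\sigma-1).
\]
If a homogeneous ideal $J$ kills $g\xi\neq0$, where $g$ is a form, then $(T/JT)_{z-\deg g}\neq0$. So Lemma \ref{lem:vanish} shows that $\xi$ satisfies the hypothesis of Lemma \ref{lem:growth}. We claim that
\begin{equation}\label{eq:key}
\sigma^s\leq18n^3\lambda\,h_{n-2}.
\end{equation}

The space $S_\sigma\xi$ consists of functionals on $T_{z-\sigma}$. In case (1) of Lemma \ref{lem:growth}, the bounds \eqref{eq:lengths} give $\sigma^{s+1}\leq6h_{n-1}\leq6\sigma h_{n-2}$, which implies \eqref{eq:key}.

In case (2), put $m=n-s-1\geq1$. Let $Q$ be the ideal generated by the regular sequence of $m$ forms of degree $e$, and define $w$ using $Q$. Choose the coordinates again, so that in addition $x_{m+1},\ldots,x_n$ is a system of parameters for $S/Q$. The functionals in $S_\sigma\xi$ vanish on $QT$. Using \eqref{eq:sections}, we get
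\begin{equation}\label{eq:lower}
\frac{e\sigma^s}{6}\leq\dim_k(T/QT)_{z-\sigma}\leq\ell\bigl(T/(Q,x_n)T\bigr)\leq w(T^{(n-1)}).
\end{equation}

\emph{Step 3: estimating $w(T^{(n-1)})$.} The image of $Q$ in $k[x_1,\ldots,x_m]$ is an Artinian complete intersection, so it contains $x_m^{me}$. An endomorphism of a finite length module has kernel and cokernel of the same length. Hence for $U\subseteq T^{(m)}$,
\[
\ell(U/QU)\leq\ell(0:_Ux_m^{me})\leq\ell(T^{(m)}/x_m^{me}T^{(m)})\leq me\,h_{m-1}.
\]
Thus $w(T^{(m)})\leq ne\,h_{m-1}$.

Now let $m<i\leq n-1$. The image of $Q$ in $k[x_1,\ldots,x_i]$ has a quotient of dimension $i-m\leq s$. By Lemma \ref{lem:vanish}, the module $T^{(i)}/QT^{(i)}$ vanishes in degrees above
\[
\tau=\lfloor R_{i-1}\rfloor+(i-s)(e-1).
\]
Lemma \ref{lem:width} therefore gives $w(T^{(i)}_{>\tau-e})\leq n^2\lambda\,e\,h_{i-1}$.

The quotient $T^{(i)}/T^{(i)}_{>\tau-e}$ occupies at most $n\max\{R_{i-1},e\}$ consecutive degrees. So its $x_i$-adic filtration has at most that many nonzero factors. Each factor is, up to a shift, a quotient of $T^{(i)}/x_iT^{(i)}\subseteq T^{(i-1)}$. By \eqref{eq:w},
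\[
w(T^{(i)})\leq n\max\{R_{i-1},e\}\,w(T^{(i-1)})+n^2\lambda\,e\,h_{i-1}.
\]
Suppose that $w(T^{(i-1)})\leq\kappa\,e\,h_{i-2}$ with $\kappa\geq1$. We also have $w(T^{(i-1)})\leq h_{i-1}$. Whichever of $R_{i-1}$ and $e$ is larger, it follows that
\[
w(T^{(i)})\leq(n\kappa+n^2\lambda)\,e\,h_{i-1}.
\]
We start with $\kappa=n$ and apply this $s\leq2$ times. The result is
\[
w(T^{(n-1)})\leq3n^3\lambda\,e\,h_{n-2}.
\]
Substituting into \eqref{eq:lower} and cancelling $e$ proves \eqref{eq:key}.

\emph{Step 4: the contradiction.} Using $1/(\beta_s-1)=s\beta_s$ to sum a geometric series, we find
\[
\log_B\frac{R_n^s}{h_{n-2}}=3\Bigl(s(\beta_s^n-1)-\sum_{j=1}^{n-2}(\beta_s^j-1)\Bigr)=3\bigl(s(\beta_s-1)+n-1\bigr)\geq3(n-1).
\]
On the other hand, \eqref{eq:key} and $R_n\leq4n\sigma$ give
\[
\frac{R_n^s}{h_{n-2}}\leq288n^5\lambda\leq9B^5\lambda\leq27(\ln B)\,B^5\,2^{n-1}\leq B^{7+(n-1)/3}.
\]
Here we used $B\geq\max\{8,2n\}$ and $\lambda\leq3\cdot2^{n-1}\ln B$. But $3(n-1)>7+(n-1)/3$ for $n\geq4$, which is a contradiction.
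\end{proof}

\subsection{The first missing syzygy}

The next theorem makes no assumption on the dimension of $H(F)$. We reduce to the $2$-admissible case by moving some variables into the coefficient field.

\begin{theorem}\label{thm:gap}
Let $B\geq\max\{8,2n\}$, and let $F$ be a $B$-complex in $n$ variables with $H(F)\neq0$. Then $H(F)$ has a nonzero element of degree at most $B^{3n\beta^n}$.
\end{theorem}

\begin{proof}
Take $s=2$ in the definition of $R_i$. If $\dim H(F)\leq1$, then Theorem \ref{thm:reg} and Lemma \ref{lem:section}(3) show that $H(F)$ is generated in degrees at most $R_n+1$, and we are done.

Otherwise put $i=n+1-\dim H(F)$, so that $1\leq i<n$. Choose coordinates such that $x_n,\ldots,x_i$ is filter-regular on $M(F)$ and is a system of parameters for $H(F)$. Let $K=k(u_{i+1},\ldots,u_n)$ and $S'=K[x_1,\ldots,x_i]$. Embed $S$ in $S'$ by sending $x_j$ to $u_jx_i$ for $j>i$, and put $F'=F\otimes_SS'$.

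We have $F'/x_iF'=(F/(x_i,\ldots,x_n)F)\otimes_kK$. By repeated use of Lemma \ref{lem:section}(2), the middle homology of this complex has finite length. The same lemma then gives $\dim H(F')\leq1$. So $F'$ is $2$-admissible, and the cycles in $F_1'$ are generated in degrees at most $R_i+1$.

The ring $S'[1/x_i]$ is the localization of $S$ at the nonzero forms of $k[x_i,\ldots,x_n]$. The module $H(F)$ is finite and of full dimension over this subring, so $H(F')[1/x_i]\neq0$. Thus for some $t\leq R_i+1$ there is a cycle in $(F_1')_t$ with nonzero class in $H(F')[1/x_i]$.

The cycles of degree $t$ form the kernel of a $K$-linear map $(F_1')_t\to S'_t$. In the monomial bases, its matrix has at most $(t+1)^{i-1}$ rows, and its entries are polynomials in the $u_j$ of degree at most $B$. By Cramer's rule, the kernel is spanned by vectors whose entries are polynomials in the $u_j$ of degree at most $N=B(t+1)^{i-1}$. One of these vectors, say $v$, has nonzero class in $H(F')[1/x_i]$. Then $x_i^Nv$ lies in $F_1$, and it is a cycle of $F$ that is not a boundary. Since $t+1\leq BR_i=B^{3\beta^i-2}$, its degree is
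\[
t+N\leq B(t+1)^i\leq B^{3n\beta^n}.\qedhere
\]
\end{proof}

\subsection{Bounds on primality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) is contained in Theorem \ref{thm:linear}. For the other parts, apply Lemma \ref{lem:field}. Put $B=2nd$, so that $B\geq\max\{8,2(n+1)\}$.

(1) Let $f\notin I$ be a zero divisor of degree at most $nd$, as given by Theorem \ref{thm:linear}. Homogenize $f$ and the generators of $I$. These forms define a $B$-complex in $n+1$ variables with $F_2=0$. By Theorem \ref{thm:reg} with $s=1$ and Lemma \ref{lem:section}(3), their syzygies are generated in degrees at most
\[
B^{3(\varphi^{n+1}-1)}+1\leq B^{5\varphi^n}.
\]
Dehomogenizing gives generators for the syzygies of $f$ and the generators of $I$. The coefficients of $f$ in these syzygies generate $I:f$, which strictly contains $I$. One of them is the required $g$.

(2) Let $c$ be the height of $I$, and let $P$ be a minimal prime of $I$ of height $c$. Take $c$ general forms of degree $d$ in $I$. They form a regular sequence; let $\fc$ be the ideal they generate.

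Suppose first that $IS_P\neq PS_P$. Taking a homogeneous component in Lemma \ref{lem:nonreduced}, we get a form $f\in P\setminus I$ of degree at most $cd$. Let $y$ be a linear system of parameters for $S/\fc$. Then $S/\fc$ is a free graded $k[y]$-module of rank $d^c$, and $k[y]\cap P=0$. Write the characteristic polynomial of multiplication by $f$ as $Z^a\psi(Z)$ with $\psi(0)\neq0$. By Cayley--Hamilton, the form $f^a\psi(f)$, which has degree $d^c\deg f$, lies in $I$. On the other hand, $\psi(f)\equiv\psi(0)\not\equiv0$ modulo $P$. Let $j<a$ be largest with $g=f^j\psi(f)\notin I$. Then $fg\in I$ and $\deg g\leq nd^{n+1}\leq B^{3n\beta^n}$.

Now suppose that $IS_P=PS_P$. Since $I\neq P$, we have $P\neq\m$. So the forms of degree $d$ in $I$ generate $PS_P$, and by generality $\fc S_P=PS_P$. Taking a homogeneous component in Lemma \ref{lem:bezout}, we get a form $f\notin P$ of degree at most $c(d-1)$ with $\fc:f=P$. Its degree is positive because $\fc\neq P$.

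Let $F_1=S(-d)^c\oplus S(-\deg f)\to S$ be given by the generators of $\fc$ and by $f$. Projection to the last coordinate maps the syzygies onto $\fc:f=P$. The kernel of this projection is generated by the Koszul relations among the generators of $\fc$. Let $F_2\to F_1$ be given by these Koszul relations, together with one syzygy lifting each generator of $I$. This defines a $B$-complex with
\[
H(F)\cong(P/I)(-\deg f)\neq0.
\]
Theorem \ref{thm:gap} gives $g\in P\setminus I$ of degree at most $B^{3n\beta^n}$, and $fg\in\fc\subseteq I$.
\end{proof}

\begin{remark}\label{rem:infinity}
Suppose the homogenized generators of an inhomogeneous ideal $I$ generate its homogenization. This holds, for example, if they form a Gr\"obner basis for a degree-compatible order. Then part (2) applies in $n+1$ variables, and we can dehomogenize the resulting forms. For arbitrary generators, the first missing syzygy given by Theorem \ref{thm:gap} may be supported on the hyperplane at infinity, where it says nothing about $I$. This is why part (1) has the larger base.
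\end{remark}

\section{Maximal ideals}

Following \cite{ST}, call a proper ideal $I$ \emph{maximal up to $b$} if every $f\notin I$ of degree at most $b$ is invertible modulo $I$.

\begin{theorem}\label{thm:max}
Let $n,d\geq1$, let $k$ be any field, and let $I\subset k[x_1,\ldots,x_n]$ be a proper ideal generated in degree at most $d$. If $I$ is maximal up to $nd$, then $I$ is maximal. For even $d$, the bound $nd$ cannot be replaced by any number smaller than $nd/4$.
\end{theorem}

\begin{proof}
A unit is not a zero divisor, so $I$ is prime by Theorem \ref{thm:linear}. Suppose it is not maximal. Then some variable, say $x_1$, is transcendental modulo $I$. It is therefore nonconstant on some irreducible component of $V(I)$ over $\bar k$. By B\'ezout's inequality, this component has degree at most $d^{n-1}$. Cutting it with general hyperplanes, we find an irreducible curve $C\subseteq V(I)$ of degree at most $d^{n-1}$ on which $x_1$ is nonconstant.

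On the normalization of the projective closure of $C$, the function $x_1$ takes every value. At most $d^{n-1}$ points of that normalization lie at infinity. So $x_1$ omits at most $d^{n-1}$ values on $C$.

More than $d^{n-1}$ elements of $\bar k$ have degree at most $nd$ over $k$. This is clear if $k$ is infinite, and for $k=\mathbb F_q$ it follows from $q^{nd}>d^{n-1}$. Thus some value $a$ of $x_1$ on $C$ has a minimal polynomial $\psi$ of degree at most $nd$. The polynomial $\psi(x_1)$ is not in $I$, and it is not invertible modulo $I$ because it has a zero on $V(I)$. This is a contradiction.

The last assertion follows from Example \ref{ex:lower}.
\end{proof}

\end{document}
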